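\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Code}{\mathsf{C}}
\newcommand{\enc}{\mathcal{E}}
\newcommand{\out}{\mathcal{O}}
\newcommand{\sub}{\mathcal{W}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\rank}{\mathop{\mathrm{rank}}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\smallskip}

\title{Linear-Time Nearly-MDS Codes\\ with $O(1/\epsilon)$ Bits per Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two constructions are given of codes that lie within $\epsilon$ of the
Singleton bound and have linear-time encoders and decoders. The first is
randomized. Its alphabet size is $2^{O(1/\epsilon)}$, compared with
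$2^{O((\log(1/\epsilon))/\epsilon^3)}$ in the construction of Roth and
Skachek, and its deterministic encoder and decoder spend a number of
operations per bit that depends neither on the length nor on $\epsilon$.
More generally, for every fixed list size $L$, it corrects a fraction
$\frac{L}{L+1}(1-R-\epsilon)$ of errors at rate $R$. For $L\ge 2$, both the
exponent of the alphabet size and the running time are optimal up to constant
factors. The second construction is explicit, corrects errors and erasures
essentially up to the Singleton bound, and has alphabet size
$2^{O((\log(1/\epsilon))/\epsilon^2)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper deals with the alphabet size that is needed to approach the
Singleton bound with linear-time algorithms. The first asymptotically good
codes with linear-time encoding and decoding were found by
Spielman~\cite{Spielman}. Alon, Edmonds, and Luby~\cite{AEL} showed how an
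expander graph can be used to obtain long codes that inherit the parameters of
a short MDS code. Building on these works, Guruswami and Indyk~\cite{GI05}
constructed, for every rate $R$ and small $\epsilon>0$, codes of growing
length $n$ over a fixed alphabet with the following properties:
\begin{list}{}{\settowidth{\labelwidth}{(PX)}\setlength{\leftmargin}{2.6em}}
\item[(P1)] The rate is at least $R$ and the minimum distance exceeds
$(1-R-\epsilon)n$.
\item[(P2)] Encoding takes $\Poly(1/\epsilon)$ operations per symbol.
\item[(P3)] Up to $(1-R-\epsilon)n/2$ errors are corrected with
$\Poly(1/\epsilon)$ operations per symbol.
\end{list}
Their alphabet size is $2^{O((\log(1/\epsilon))/(R\epsilon^4))}$. Roth and
Skachek~\cite{RS} lowered it to
\begin{equation}
\label{eq:RS}
2^{O((\log(1/\epsilon))/\epsilon^3)} .
\end{equation}
Both decoders also handle erasures. Armand and Zhang~\cite{AZ} later shrank
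the alphabet of~\cite{RS} by using mixed-alphabet constituent codes, at a
slight cost in rate.

Smaller alphabets suffice when the complexity requirements are relaxed. The
Gilbert--Varshamov bound gives~(P1) with alphabet size $2^{O(1/\epsilon)}$.
Druk and Ishai~\cite{DI} approached that bound with a linear-time encoder, but
without an efficient decoder. Algebraic geometry codes~\cite{TVZ} give~(P1)
with alphabet size $O(1/\epsilon^2)$, yet decoding them even in near-linear
time is an open problem (see~\cite{BCPZ}).

Property~(P3) is the case $L=1$ of a question on list decoding. With lists of
size $L$, the correctable fraction of errors is asymptotically at most
$\frac{L}{L+1}(1-R)$~\cite{ShT}. Expander codes approach this generalized
Singleton bound~\cite{JMST}, and they can be list decoded in near-linear
time~\cite{JS,ST}. For fixed $L$, the recent explicit codes of Cheng
\emph{et al.}~\cite{CWZZ} approach it with $O(1/\epsilon^3)$ bits per symbol.
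In the other direction, Alrabiah, Guruswami, and Li~\cite[Theorem~1.1]{AGL}
proved that for every $L\ge2$ and $R\in(0,1)$ there is $\alpha>0$ with the
following property: a sufficiently long code of rate $R$ that corrects a
fraction $\frac{L}{L+1}(1-R-\epsilon)$ of errors with lists of size $L$ has
alphabet size at least
\begin{equation}
\label{eq:AGL}
2^{\alpha/\epsilon} .
\end{equation}

Our main result attains alphabet size $2^{O(1/\epsilon)}$ for every $L\ge1$,
in time that is linear in the number of \emph{bits} of a codeword. Given a
received word with $\rho$ erasures, call a codeword \emph{$t$-close} if it
differs from that word in at most $t$ non-erased positions.

\begin{theorem}
\label{thm:main}
For every integer $L\ge1$ and every $\eta\in(0,1)$ there is a constant $C$ for
which the following holds. Let $0<R<1-\eta$, $0<\epsilon\le\eta/4$, and
$n\ge C/\epsilon$. A randomized polynomial-time procedure produces a
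$\GF(2)$-linear code of length $n$ and rate at least $R$ over $\GF(2)^m$,
where $m\le C/\epsilon$, such that:
\begin{list}{}{\settowidth{\labelwidth}{(iii)}\setlength{\leftmargin}{2.2em}}
\item[(i)] Encoding takes at most $Cmn$ operations.
\item[(ii)] A deterministic decoder finds all $t$-close codewords in at most
$Cmn$ operations, whenever
\[
t+\rho\le(1-R-\eta)n .
\]
\item[(iii)] With probability at least $1-2^{-n}$ over the construction, the
minimum distance exceeds $(1-R-\epsilon)n$, and every received word has at
most $L$ codewords that are $t$-close, whenever
\[
\bigl(1+\tfrac1L\bigr)t+\rho\le(1-R-\epsilon)n .
\]
\end{list}
\end{theorem}

Taking $\eta=(1-R)/(L+1)$ and $\rho=0$ gives the next statement.

\begin{corollary}
\label{cor:main}
Fix $R\in(0,1)$ and $L\ge1$. For all sufficiently small $\epsilon>0$ there are
codes of all large lengths, over an alphabet of size $2^{O(1/\epsilon)}$, that
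satisfy~(P1) and correct a fraction $\frac{L}{L+1}(1-R-\epsilon)$ of errors
with lists of size $L$. Encoding and decoding take $O(1)$ operations per bit.
The implied constants depend only on $R$ and $L$.
\end{corollary}

For $L=1$ these codes satisfy (P1)--(P3), and both the exponent
in~(\ref{eq:RS}) and the time per symbol drop to $O(1/\epsilon)$. For $L\ge2$
the exponent is optimal up to a constant factor, by~(\ref{eq:AGL}).

Theorem~\ref{thm:main} gives up two features of~\cite{RS}. The code is drawn
at random, and we know of no efficient way to verify~(iii). Also, the decoder
does not reach the patterns, made up mostly of erasures, in which $t+\rho$ is
within $\eta n$ of $(1-R)n$. Our second result keeps both features and still
divides the exponent in~(\ref{eq:RS}) by $1/\epsilon$.

\begin{theorem}
\label{thm:explicit}
For every $R\in(0,1)$ and sufficiently small $\epsilon>0$ there is an explicit
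infinite family of codes that satisfy (P1)--(P3) over an alphabet of size
\[
2^{O((\log(1/\epsilon))/\epsilon^2)} .
\]
The decoder corrects every pattern of $t$ errors and $\rho$ erasures with
$2t+\rho\le(1-R-\epsilon)n$.
\end{theorem}

We do not know whether one construction can have the merits of both theorems.
Nor do we settle whether (P1)--(P3) can hold over an alphabet of size
$\Poly(1/\epsilon)$; for $L=1$, our alphabet only matches the order given by
the Gilbert--Varshamov bound.

In both constructions, each symbol is cut into short pieces, and the pieces
with a common index form a \emph{layer}. In the first construction, each layer
is a codeword of a fixed list-decodable code, shifted by a random linear
function of the data in the few preceding layers. The fixed code is
responsible for decoding and the random shifts for the distance, so neither
ingredient has to improve as $\epsilon\to0$. Only the number of layers grows.
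The shifts are those of a terminated random time-varying convolutional
code~\cite{Viterbi}, except that here time runs inside the symbols. The idea
of reaching half the distance of a randomly chosen code through a list decoder
was used by Guruswami and Indyk~\cite{GI04} for low-rate binary codes.

The first construction is described in Section~\ref{sec:construction}, and it
is analyzed in Sections~\ref{sec:bounds} and~\ref{sec:decoding}.
Section~\ref{sec:explicit} contains the proof of Theorem~\ref{thm:explicit}.
The two ingredients of the first construction are supplied in the appendices.

\section{Construction of the layered codes}
\label{sec:construction}

Let $F=\GF(2)$. Linearity and dimension are over $F$ unless stated otherwise.
As in~\cite{RS}, time is measured on a random-access machine in which the
graphs and circuits that define the code are hard-wired, and following an
index costs one step. Data is processed a bounded number of bits at a time.

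The first ingredient is a code with a linear-time list decoder and a
\emph{fixed} gap to the Singleton bound. We need a deterministic decoder with
strictly linear running time at every rate, and we give a full proof in
Appendix~\ref{app:A}.

\begin{proposition}
\label{prop:base}
For every $\eta\in(0,1)$ there are positive integers $b$, $\ell_0$, and $n_0$
with the following property. For $0<R_0<1-\eta$, $n\ge n_0$, and
$1\le k\le R_0bn$, one can construct in polynomial time a linear one-to-one
mapping $\enc:F^k\to(F^b)^n$ such that:
\begin{list}{}{\settowidth{\labelwidth}{(BX)}\setlength{\leftmargin}{2.6em}}
\item[(B1)] $\enc$ is computed by a circuit of $O(n)$ XOR gates.
\item[(B2)] Each nonzero codeword has weight at least $(1-R_0-\eta)n$.
\item[(B3)] For every $z\in(F^b)^n$ there are at most $\ell_0$ vectors $u$
with $\enc(u)$ within distance $(1-R_0-\eta)n$ of $z$, and a deterministic
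algorithm finds them in time $O(n)$.
\end{list}
The implied constants depend only on $\eta$.
\end{proposition}

The second ingredient is a fast linear hash function. The next lemma is due to
Druk and Ishai~\cite{DI} for $L=1$ and to Brehm, Ishai, and Resch~\cite{BIR}
in general, following~\cite{IKOS}. Its short proof is recalled in
Appendix~\ref{app:B}.

\begin{lemma}
\label{lem:hash}
Fix $L\ge1$. For all $\kappa,\kappa'\ge1$ one can sample in polynomial time a
linear mapping $G:F^\kappa\to F^{\kappa'}$, given by a circuit of
$O(\kappa+\kappa')$ XOR gates, such that the images under $G$ of any $r\le L$
linearly independent vectors are independent and uniformly distributed.
\end{lemma}

Let $L$, $\eta$, $R$, and $\epsilon$ be as in Theorem~\ref{thm:main}. Apply
Proposition~\ref{prop:base} with $\eta/4$ in place of $\eta$ and with
$R_0=R+\eta/4$. The distance in~(B2) and the radius in~(B3) are then
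\begin{equation}
\label{eq:baseradius}
(1-R-\eta/2)n .
\end{equation}
Write $c_L=6L^2+6$, set
\[
J=\Bigl\lceil\frac{2c_L}{\epsilon}\Bigr\rceil , \qquad
\tau=1+\Bigl\lceil\frac{6L^2+4}{R+\epsilon}\Bigr\rceil ,
\]
assume that $n\ge\max\{n_0,J\}$, and take $k=\lfloor(R+\epsilon)bn\rfloor$.
Then $k\ge(R+\epsilon/2)bn$ and $(R+\epsilon)\tau\le c_L$. Consequently,
\begin{equation}
\label{eq:params}
\tau\le J, \quad k\tau\le c_Lbn, \quad k(\tau-1)\ge(3L^2+2)n .
\end{equation}

Draw independent mappings
\[
G_j:F^{k\tau}\to(F^b)^n , \quad 1\le j\le J+\tau ,
\]
according to Lemma~\ref{lem:hash}. A message is a list $u=(u_1,\ldots,u_J)$ of
vectors in $F^k$, and we put $u_j=0$ for $j<1$ and for $j>J$. The layers of
the codeword are the words
\begin{equation}
\label{eq:layer}
x_j=\enc(u_j)+G_j(u_{j-1},\ldots,u_{j-\tau}) , \quad 1\le j\le J+\tau ,
\end{equation}
in $(F^b)^n$. The $i$th symbol of the codeword, denoted by $\pi_i(u)$,
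consists of the $i$th entries of all the layers. This defines a linear code
$\Code$ of length $n$ over $F^m$, where
\[
m=b(J+\tau)\le2bJ=O(1/\epsilon) .
\]

The encoding is one-to-one, since $u_j$ is determined by $x_j$ and the earlier
message blocks. As $R\tau\le c_L\le\epsilon J/2$, the rate of $\Code$ is
\[
\frac{kJ}{bn(J+\tau)}\ge\Bigl(R+\frac\epsilon2\Bigr)\frac{J}{J+\tau}\ge R .
\]
By~(\ref{eq:params}), each layer is computed in time $O(n)$, with a constant
that depends only on $L$ and $\eta$. This proves Theorem~\ref{thm:main}(i).

\section{Bounds on the code parameters}
\label{sec:bounds}

For a subspace $\sub$ of the message space $F^{kJ}$, let
\[
f(\sub)=\sum_{i=1}^n\dim(\sub\cap\ker\pi_i) .
\]
When $\sub$ is spanned by one nonzero message, $f(\sub)$ is the number of zero
symbols in its codeword. The next theorem says that $\Code$ is a subspace
design code in the terminology of~\cite{CWZZ}.

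\begin{theorem}
\label{thm:design}
With probability at least $1-2^{-n}$, every nonzero subspace $\sub$ of
dimension at most $L$ satisfies
\begin{equation}
\label{eq:design}
f(\sub)<(R+\epsilon)\,n\dim\sub .
\end{equation}
\end{theorem}

\emph{Proof:}
Suppose that~(\ref{eq:design}) fails, and let $\sub$ be a violating subspace
of the smallest dimension $r$. Fix an isomorphism $A:F^r\to\sub$ and let
$K_i=\ker(\pi_iA)$. No nonzero proper subspace of $\sub$
violates~(\ref{eq:design}). Hence, for every subspace $N\subseteq F^r$,
\begin{equation}
\label{eq:quotient}
\sum_{i=1}^n\bigl(\dim K_i-\dim(K_i\cap N)\bigr)
\ge(R+\epsilon)\,n\,(r-\dim N) .
\end{equation}

We take a union bound over all $r\le L$, all nonzero linear mappings
$A:F^r\to F^{kJ}$, and all lists $(K_i)_{i=1}^n$ of subspaces of $F^r$ that
satisfy~(\ref{eq:quotient}). For each such choice, we bound the probability of
the event that $\pi_iA$ vanishes on $K_i$ for every $i$.

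Write $A=(A_1,\ldots,A_J)$ with $A_j:F^r\to F^k$, put $A_j=0$ for all other
$j$, and define
\[
B_j=(A_{j-1},\ldots,A_{j-\tau}) , \quad
a_j=\rank A_j , \quad c_j=\rank B_j .
\]
By Lemma~\ref{lem:hash}, the restriction of $G_j$ to the image of $B_j$ is a
uniformly random linear mapping. Its $n$ components, each with values in
$F^b$, are therefore independent and uniform. By~(\ref{eq:layer}), our event
prescribes the $i$th component on the subspace $B_j(K_i)$, whose dimension is
$\dim K_i-\dim(K_i\cap\ker B_j)$. Applying~(\ref{eq:quotient}) with
$N=\ker B_j$, we see that the requirements on $G_j$ are met with probability
at most
\[
2^{-b(R+\epsilon)nc_j}\le2^{-kc_j} .
\]

Let $j^*$ be the largest index with $A_{j^*}\ne0$. Then $c_{j+1}\ge a_j$ for
$1\le j\le j^*$, and $c_j\ge1$ for $j^*+2\le j\le j^*+\tau$. Since the $G_j$
are independent, the event has probability at most
\[
2^{-k\sum_jc_j}\le2^{-k(\tau-1)}\prod_{j=1}^J2^{-ka_j} .
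\]
There are at most $2^{(k+r)a}$ linear mappings $F^r\to F^k$ of rank $a$, and
$\sum_{a=0}^r2^{ra}\le2^{r^2+1}$. The sum of the last bound over all $A$ is
thus at most $2^{(r^2+1)J-k(\tau-1)}$. The number of lists $(K_i)$ is at most
$2^{r^2n}$. Using $J\le n$ and~(\ref{eq:params}), the total probability is at
most
\[
L\cdot2^{(2L^2+1)n-(3L^2+2)n}\le2^{-n} .
\]
\eop

Note that each layer cancels the factor $2^{ka_j}$ in the count of messages.
The remaining factor $2^{O(n)}$ is cancelled just once, by the $\tau$ layers
that follow the last nonzero message block. This is why the redundancy exceeds
the Singleton bound by only $O(1)$ bits per symbol.

The passage from~(\ref{eq:design}) to the list size is due to Chen and
Zhang~\cite{CZ}. We include the argument, with erasures taken into account.
Fix a received word $y$. For a set $X$ of messages, let
$X_i=\{u\in X:\pi_i(u)=y_i\}$, which is empty when position $i$ is erased, and
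let
\[
g(X)=\sum_{i=1}^n\max\{|X_i|-1,\,0\} .
\]

\begin{lemma}
\label{lem:list}
If the conclusion of Theorem~\ref{thm:design} holds, then
$g(X)<(R+\epsilon)n(|X|-1)$ whenever $2\le|X|\le L+1$.
\end{lemma}

\emph{Proof:}
We use induction on $|X|$. Let $\sub$ be the span of the differences of
elements of $X$, and let $r=\dim\sub$, so that $1\le r\le L$. Choose affinely
independent points $u^{0},\ldots,u^{r}\in X$. Let $P_j$ consist of the
elements of $X$ that lie in the affine hull of $u^0,\ldots,u^j$ but not in
that of $u^0,\ldots,u^{j-1}$. The sets $P_0,\ldots,P_r$ are nonempty and
partition $X$.

Suppose that $X_i$ meets $p_i\ge1$ of these sets. Points taken from distinct
sets are affinely independent, and differences of points in $X_i$ lie in
$\ker\pi_i$. Hence $p_i-1\le\dim(\sub\cap\ker\pi_i)$. Moreover,
\[
|X_i|-1=(p_i-1)+\sum_{j=0}^r\max\{|X_i\cap P_j|-1,\,0\} .
\]
Summing over $i$ gives $g(X)\le f(\sub)+\sum_jg(P_j)$. By induction,
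$g(P_j)\le(R+\epsilon)n(|P_j|-1)$; this is trivial when $|P_j|=1$. The result
follows from~(\ref{eq:design}), because $r+\sum_j(|P_j|-1)=|X|-1$.\eop

\emph{Proof of Theorem~\ref{thm:main}(iii):}
The bound on the minimum distance is the case $\dim\sub=1$
of~(\ref{eq:design}). If $X$ consists of $L+1$ messages with $t$-close
codewords, then Lemma~\ref{lem:list} yields
\[
(L+1)(n-\rho-t)\le\sum_{i=1}^n|X_i|<(n-\rho)+L(R+\epsilon)n .
\]
Rearranging, $(1+1/L)t+\rho>(1-R-\epsilon)n$.\eop

\section{Decoding algorithm}
\label{sec:decoding}

The decoder is shown in Figure~\ref{fig:decoder}. It extends candidate
messages by one block at a time. With each candidate it keeps the set $T$ of
positions that are erased or in which the layers computed so far differ from
the received word. A candidate is dropped once this set exceeds the budget
\[
t^*=(1-R-\eta)n .
\]

\begin{figure}[t]
\hrule\smallskip
\noindent\textbf{Input:} Received word $y$, with layers
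$y_1,\ldots,y_{J+\tau}$ (erased entries are filled with zeros).

\smallskip
\noindent\textbf{Initialize:} Create a root node, whose set $T$ consists of
the erased positions.

\smallskip
\noindent\textbf{Iterate:} For $j=1,2,\ldots,J+\tau$, and for each node
$(u_1,\ldots,u_{j-1})$ with set $T$, do:
\begin{list}{}{\settowidth{\labelwidth}{(a)}\setlength{\leftmargin}{2.2em}}
\item[(a)] $z\leftarrow y_j-G_j(u_{j-1},\ldots,u_{j-\tau})$.
\item[(b)] Apply the decoder of~(B3) to $z$. If $j>J$, discard every result
other than $0$.
\item[(c)] For each result $u_j$, let $T'$ be the union of $T$ and the support
of $z-\enc(u_j)$. If $|T'|\le t^*$, create the child $(u_1,\ldots,u_j)$ with
set $T'$.
\end{list}

\smallskip
\noindent\textbf{Output:} The nodes at depth $J+\tau$ with $|T|\le t+\rho$.
\smallskip\hrule
\caption{Decoder for $\Code$.}
\label{fig:decoder}
\end{figure}

\begin{theorem}
\label{thm:decoder}
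Let $t+\rho\le t^*$. For every choice of the mappings $G_j$, the algorithm in
Figure~\ref{fig:decoder} outputs exactly the messages whose codewords are
$t$-close, and it runs in time $O(mn)$. The implied constant depends only on
$L$ and $\eta$.
\end{theorem}

The main point is that the number of candidates does not grow with the number
of layers. The argument is a simple form of the one that Gopalan, Guruswami,
and Raghavendra~\cite{GGR} used for interleaved codes.

\begin{lemma}
\label{lem:tree}
The tree that is built in Figure~\ref{fig:decoder} has at most
$\ell_0^{2/\eta}$ nodes at each depth.
\end{lemma}

\emph{Proof:}
Consider a node with set $T$ that has two distinct children, with last blocks
$u_j'$ and $u_j''$ and with sets $T'$ and $T''$. Outside $T'\cup T''$, both
$\enc(u_j')$ and $\enc(u_j'')$ agree with $z$. So $|T'\cup T''|$ is at least
the distance~(\ref{eq:baseradius}). Since $T\subseteq T''$ and
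$|T''|\le t^*$,
\[
|T'\setminus T|\ge|T'\cup T''|-|T''|\ge\eta n/2 .
\]
Thus, if a node has more than one child, then passing to \emph{any} of its
children enlarges the set by at least $\eta n/2$ positions. A path from the
root can therefore leave at most $2/\eta$ such nodes. Each node has at most
$\ell_0$ children, and the bound follows.\eop

\emph{Proof of Theorem~\ref{thm:decoder}:}
Let $u$ be a message with a $t$-close codeword. The set that belongs to any
prefix of $u$ has size at most $t+\rho\le t^*$, which is smaller
than~(\ref{eq:baseradius}). By induction on $j$, Step~(b) finds $u_j$ and
Step~(c) keeps it. At depth $J+\tau$, the set $T$ of a node consists precisely
of the erasures and of the positions in which its codeword differs from $y$.
So the output is as claimed.

Each node stores its last block, its set, and an index to its parent. Reading
the last $\tau$ blocks and carrying out Steps~(a)--(c) takes time $O(n)$,
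by~(\ref{eq:params}), Lemma~\ref{lem:hash}, and Proposition~\ref{prop:base}.
By Lemma~\ref{lem:tree}, there are $O(J+\tau)=O(m)$ nodes in all.\eop

This establishes part~(ii) and completes the proof of Theorem~\ref{thm:main}.

\section{Explicit construction for errors and erasures}
\label{sec:explicit}

In this section we prove Theorem~\ref{thm:explicit}, by reducing the alphabet
size of the codes in~\cite{RS}.

\subsection{Outline of the construction}

The positions are divided into short groups. In each layer, each group carries
a Reed--Solomon codeword of rate $1$, whose coefficients are taken from $w$
different outer codewords, as in a generalized concatenated code~\cite{BZ}.
Unlike in such a code, every outer codeword visits all the $w$ levels, in $w$
consecutive layers. This diagonal arrangement is the one introduced by
Foschini~\cite{Foschini} for multiple-antenna channels.

When the outer codewords are decoded in order, the current one is protected in
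each group by Reed--Solomon codes with evenly spaced minimum distances. The
damage that a group passes to the outer code is then proportional to the
corruption in that group. So it does not matter how the errors are distributed
among the groups.

\subsection{Details of the construction}

Assume that $R+\epsilon<1$, and let
\[
\xi=\epsilon/8 , \qquad w=\lceil1/\xi\rceil , \qquad J=\lceil w/\xi\rceil .
\]
We use the result of~\cite[Section~V]{RS} in the following form. For
infinitely many lengths $N$ there is an explicit code of rate at least $R+3\xi$
over an alphabet $\Sigma$ with $\log_2|\Sigma|\le\Poly(1/\xi)$. Its encoder and
decoder run in time $N\cdot\Poly(1/\xi)$, and the decoder corrects $t'$ errors
and $\rho'$ erasures whenever
\begin{equation}
\label{eq:outer}
2t'+\rho'\le(1-R-4\xi)N .
\end{equation}
We assume that $N\ge w/\xi$.

Let $s=\lceil(\log_2|\Sigma|)/\xi\rceil$, let $q$ be the smallest power of two
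with $q\ge ws$, and let $\KK=\GF(q)$. Interleave
$\lfloor(s\log_2q)/\log_2|\Sigma|\rfloor$ copies of the above code, and embed
the resulting alphabet in $\KK^s$ by a change of radix. This loses a factor of
at most $1-\xi$ in the rate. We obtain an \emph{outer code} over $\KK^s$ of
rate at least $R+2\xi$ that still corrects every pattern
satisfying~(\ref{eq:outer}). (A received symbol outside the image of the
embedding is replaced by an arbitrary symbol inside it.) Pad its codewords
with zeros to length $Mw$, where $M=\lceil N/w\rceil$.

The message is encoded into $J$ outer codewords $z^{(1)},\ldots,z^{(J)}$, and
we put $z^{(h)}=0$ for all other $h$. Index the entries of $z^{(h)}$ as
$z^{(h)}_{g,i}$, with $1\le g\le M$ and $0\le i<w$, and regard each entry as a
polynomial over $\KK$ of degree less than $s$. For $1\le j\le J+w-1$ define
\begin{equation}
\label{eq:diagonal}
p_{g,j}(Y)=\sum_{i=0}^{w-1}z^{(j-w+1+i)}_{g,i}(Y)\cdot Y^{(w-1-i)s} .
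\end{equation}
Fix a set $\Omega\subseteq\KK$ of size $ws$. The code has $n=Mws$ positions
$(g,\alpha)$, where $\alpha\in\Omega$, and the positions with a common $g$ form
a group. The symbol at position $(g,\alpha)$ is
\[
\bigl(p_{g,j}(\alpha)\bigr)_{j=1}^{J+w-1} .
\]

Since $q\le\Poly(1/\epsilon)$ and $J+w=O(1/\epsilon^2)$, the alphabet size is
as stated in Theorem~\ref{thm:explicit}. Since $Mw\le(1+\xi)N$ and
$J+w\le(1+\xi)J$, the rate is at least
\[
(R+2\xi)/(1+\xi)^2\ge R .
\]
The encoding clearly takes time $n\cdot\Poly(1/\epsilon)$.

\subsection{Decoding and analysis}

Suppose that the outer codewords before $z^{(h)}$ are known. The entry
$z^{(h)}_{g,i}$ appears in $p_{g,j}$ for $j=h+w-1-i$, and all the terms of
higher degree in~(\ref{eq:diagonal}) are known. After subtracting them, we see
in group $g$ and layer $j$ a corrupted codeword of the Reed--Solomon code of
length $ws$, dimension $(w-i)s$, and minimum distance
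\[
d_i=is+1 .
\]
The top $s$ coefficients of that codeword form $z^{(h)}_{g,i}$.

Let group $g$ contain $t_g$ errors and $\rho_g$ erasures, and write
$\omega=2t_g+\rho_g$. We process the group in the spirit of generalized
minimum distance decoding~\cite{Forney}:
\begin{list}{}{\settowidth{\labelwidth}{(D1)}\setlength{\leftmargin}{2.6em}}
\item[(D1)] For each $i$, use a bounded-distance decoder to look for a
Reed--Solomon codeword that differs from the received one in $e_i$ non-erased
positions, where $2e_i+\rho_g<d_i$. Set $\omega_i=2e_i+\rho_g$ if one is
found, and $\omega_i=d_i$ otherwise.
\item[(D2)] Let $\omega^*=\max_i\omega_i$. Declare $z^{(h)}_{g,i}$ erased if
$d_i\le\omega^*$. Otherwise, read it from the codeword found in~(D1).
\end{list}

\begin{lemma}
\label{lem:group}
If Steps (D1)--(D2) produce $t'_g$ wrong entries and $\rho'_g$ erased entries,
then $2t'_g+\rho'_g\le\omega/s+2$.
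\end{lemma}

\emph{Proof:}
If $d_i\le\omega$, then $\omega_i\le d_i\le\omega$. If $d_i>\omega$, then the
correct codeword is found, and again $\omega_i\le\omega$. So
$\omega^*\le\omega$. If a wrong codeword is found for some $i$, then comparing
it with the correct one gives
\[
d_i\le t_g+e_i+\rho_g=\frac{\omega+\omega_i}2\le\frac{\omega+\omega^*}2 .
\]
Let $\nu(x)$ be the number of indices $i$ with $d_i\le x$, so that
$\nu(x)\le x/s+1$ for $x\ge0$. As $\omega^*$ is an integer between $0$ and
$ws$, we have $\rho'_g=\nu(\omega^*)=\lceil\omega^*/s\rceil$. Also,
$t'_g\le\nu((\omega+\omega^*)/2)-\nu(\omega^*)$. Therefore,
\[
2t'_g+\rho'_g\le\frac{\omega+\omega^*}{s}+2-\frac{\omega^*}{s}
=\frac\omega s+2 .
\]
\eop

\emph{Proof of Theorem~\ref{thm:explicit}:}
Let $2t+\rho\le(1-R-\epsilon)n$. Summing Lemma~\ref{lem:group} over the
groups, our estimate of $z^{(h)}$ contains $t'$ errors and $\rho'$ erasures,
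where
\begin{align*}
2t'+\rho'&\le\frac{2t+\rho}{s}+2M\le(1-R-6\xi)Mw\\
&\le(1-R-5\xi)N .
\end{align*}
Thus~(\ref{eq:outer}) holds. The outer decoder, followed by re-encoding,
recovers $z^{(h)}$, and by induction on $h$ the whole message is recovered.
Each of the $J$ rounds takes time $n\cdot\Poly(1/\epsilon)$. Finally, since any
$\lfloor(1-R-\epsilon)n\rfloor$ erasures are corrected, the minimum distance
exceeds $(1-R-\epsilon)n$.\eop

\appendices

\section{}
\label{app:A}

This appendix contains the proof of Proposition~\ref{prop:base}. All objects
of constant size are found, and decoded, by exhaustive search.

A \emph{$\lambda$-expander} is a $\Delta$-regular bipartite multigraph, with
vertex set $V=V'\cup V''$ and edge set $E$, whose biadjacency matrix has second
singular value at most $\lambda\Delta$. For each $\lambda>0$ and every
sufficiently large $\Delta$, such graphs can be constructed in polynomial time
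for all values of $N=|V'|=|V''|$. (Take parallel copies of the double cover of
a graph from~\cite{Alon}, or of the complete bipartite graph if $N$ is small,
and complete the degree with perfect matchings.) We write $E(v)$ for the set of
edges at $v$, and use two standard consequences of the spectral bound:
\begin{list}{}{\settowidth{\labelwidth}{(X1)}\setlength{\leftmargin}{2.6em}}
\item[(X1)] A nonempty set of at most $\sigma|V|$ vertices induces a subgraph
of average degree at most $(\sigma+\lambda)\Delta$.
\item[(X2)] If $\chi:V''\to[0,1]$ has mean $p$, then for all but at most
$(\lambda/\zeta)^2N$ vertices $u\in V'$, the mean of $\chi$ over the $\Delta$
neighbors of $u$ is within $\zeta$ of $p$.
\end{list}

We first recall the operation of~\cite{AEL}. Let
$\phi:F^a\to(F^c)^{K\Delta}$ be a linear one-to-one inner encoder, and let
$z=(z_u)_{u\in V'}$ be a word over $F^a$. Index the entries of $\phi(z_u)$ by
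the pairs $(g,e)$ with $1\le g\le K$ and $e\in E(u)$, and send the entry
$(g,e)$ to position $(g,v)$, where $v$ is the other endpoint of $e$. The result
is a word $z^\sharp$ of length $KN$ over $F^{c\Delta}$.

\begin{lemma}
\label{lem:spread}
Let $T$ be a fraction $p$ of the positions of $z^\sharp$. For all but at most
$(\lambda/\zeta)^2N$ vertices $u$, the fraction of the entries of $\phi(z_u)$
that are sent to $T$ is within $\zeta$ of $p$. In particular, if $\phi$ has
relative minimum distance at least $\delta$ and $z$ has weight greater than
$(\lambda/\zeta)^2N$, then $z^\sharp$ has relative weight at least
$\delta-\zeta$.
\end{lemma}

\emph{Proof:}
Apply~(X2) to $\chi(v)=|\{g:(g,v)\in T\}|/K$. For the second claim, let $T$ be
the support of $z^\sharp$ and consider a non-exceptional $u$ with
$z_u\ne0$.\eop

Given a list $S_i$ for each position $i$, we say that a word $x$ \emph{misses}
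the $i$th list if $x_i\notin S_i$. The next lemma recovers a word from lists
and a short syndrome. Step~2 of its proof follows the erasure algorithms of
Hemenway and Wootters~\cite{HW} and of Ron-Zewi, Wootters, and
Z\'emor~\cite{RWZ}. Step~1 removes the errors beforehand.

\begin{lemma}
\label{lem:syndrome}
Let $\ell\ge1$ and $1/\theta\ge4$ be integers, and let $\gamma=\theta^2/64$.
There are integers $s$ and $\Delta$ such that for every $N$ there is a linear
mapping
\[
H:(F^s)^{\Delta N}\to F^{4\theta s\Delta N} ,
\]
computed by $O(N)$ XOR gates, with the following properties.
\begin{list}{}{\settowidth{\labelwidth}{(a)}\setlength{\leftmargin}{2em}}
\item[(a)] Every nonzero $x$ with $Hx=0$ has weight greater than
$\gamma\Delta N$.
\item[(b)] Given $h$ and lists of size at most $\ell$, there are $O(1)$ words
$x$ that satisfy $Hx=h$ and miss at most $\gamma\Delta N$ lists, and they can
be found in time $O(N)$.
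\end{list}
\end{lemma}

\emph{Proof:}
Set
\[
r=\frac{64(\ell+1)}{\theta^3} , \qquad s=\frac{r+2}{\theta} , \qquad
\lambda=\frac{\theta^2}{16\,s\,2^r} ,
\]
and index the entries of $x$ by the edges of a $\lambda$-expander. Choose a
linear mapping $P:(F^s)^\Delta\to F^{2\theta s\Delta}$ such that every subspace
$W\subseteq\ker P$ of dimension $a\le r$ satisfies
\begin{equation}
\label{eq:local}
\sum_{e=1}^{\Delta}\dim(W|_e)\ge\theta\Delta a ,
\end{equation}
where $W|_e$ is the projection onto the $e$th entry. To see that $P$ exists,
count mappings by rank as in the proof of Theorem~\ref{thm:design}: at most
$2^{(a^2+1)\Delta+\theta s\Delta a}$ subspaces of dimension $a$
violate~(\ref{eq:local}). Each lies in the kernel of a random $P$ with
probability $2^{-2\theta s\Delta a}$, and the union bound gives at most
$\sum_{a=1}^r2^{-a\Delta}<1$. Taking $a=1$ shows that $\ker P$ has minimum
distance at least $\theta\Delta$. Define $Hx=(Px_{E(v)})_{v\in V}$, and write
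$h=(h_v)_{v\in V}$.

We use the following observation twice.
\begin{list}{}{\settowidth{\labelwidth}{(*)}\setlength{\leftmargin}{2em}}
\item[($*$)] If $Y$ is a nonempty set of at most $\theta^2|E|/4$ edges, then
some vertex is incident with at least one, but fewer than $\theta\Delta$, edges
of $Y$.
\end{list}
Indeed, otherwise the endpoints of $Y$ would be at most $\theta|V|/4$ vertices
that induce average degree at least $\theta\Delta$, contrary to~(X1).
Applying~($*$) to the support of $x$ proves~(a). We prove~(b) in three steps.

\emph{Step 1: enlarging the lists.}
Maintain subspaces $U_e\subseteq F^s$ for the edges and
$W_v\subseteq(F^s)^{E(v)}$ for the vertices. Initially, $U_e$ is the span of
the list $S_e$, and $W_v=\{0\}$. Repeat the following move as long as possible.
Find a vertex $v$ with $\dim W_v<r$ and a word $y\notin W_v$ such that $Py=h_v$
and $y_e\in U_e$ for all but at most $\theta\Delta/4$ edges $e\in E(v)$. Then
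replace $W_v$ by its span with $y$, and each $U_e$, $e\in E(v)$, by its span
with $y_e$. There are at most $r|V|$ moves, and each affects only $v$ and its
neighbors. With a queue, the process takes time $O(N)$.

Throughout, $W_v|_e\subseteq U_e$. Let $D=\sum_v\dim W_v$ be the number of
moves made. Each move adds at most $\theta\Delta/4$ to $\sum_e\dim U_e$. On the
other hand, $W_v\cap\ker P$ has codimension at most one in $W_v$.
So~(\ref{eq:local}) gives
\[
\theta\Delta(D-|V|)\le2\sum_{e\in E}\dim U_e
\le\ell\Delta|V|+\frac{\theta\Delta D}{2} ,
\]
whence $D\le2(\ell+1)|V|/\theta$. The set $X_0$ of vertices with $\dim W_v=r$
thus has size at most $\theta^2|V|/32$.

Starting from $X=X_0$, keep adding to $X$ any vertex that has more than
$\theta\Delta/8$ edges into $X$. This takes time $O(N)$. If $|X|$ ever reached
$2|X_0|>0$, then $X$ would induce average degree greater than
$\theta\Delta/8$, contrary to~(X1). Hence $|X|\le\theta^2|V|/16$ at the end.

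Let $x$ be any word as in~(b). We claim that
\begin{equation}
\label{eq:clean}
x_{E(v)}\in W_v \quad\text{for every } v\notin X .
\end{equation}
Let $Z$ be the set of vertices $v\notin X$ for which this fails. No move is
possible at a vertex $v\in Z$, so more than $\theta\Delta/4$ of its edges have
$x_e\notin U_e$. The word $x$ misses the lists of all such edges, and therefore
$|Z|\le4\gamma|V|/\theta=\theta|V|/16$. The other endpoint $u$ of such an edge
has $x_{E(u)}\notin W_u$, so it lies in $Z\cup X$. At most $\theta\Delta/8$
edges lead from $v$ to $X$. Thus every $v\in Z$ has more than $\theta\Delta/8$
edges into $Z$, and~(X1) forces $Z$ to be empty.

\emph{Step 2: guessing a bounded number of bits.}
Form an auxiliary graph whose nodes are the pairs $(v,\psi)$, where $v\notin X$
and $\psi$ is a linear functional on $W_v$. There are at most $2^r|V|$ nodes.
For each edge $e=\{u,v\}$ that avoids $X$ and each $i\le s$, add a \emph{link}
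between the nodes at $u$ and at $v$ whose functionals read the $i$th bit of the
entry $e$. By~(\ref{eq:clean}), the word $x$ assigns the bit $\psi(x_{E(v)})$
to the node $(v,\psi)$. This bit is constant on each connected component, and
it equals the $i$th bit of $x_e$ for every link $(e,i)$ in the component.

Compute the components. Call a component \emph{small} if the set $S$ of
vertices that occur in it has size at most $\lambda|V|$. At most $2^r/\lambda$
components are not small. By~(X1), a small component has at most
$s\lambda\Delta|S|$ links, so all the small components together have at most
\[
s\lambda\Delta\cdot2^r|V|=\theta^2|E|/8
\]
links. Call an edge \emph{open} if it meets $X$ or has a link in a small
component. At most $\theta^2|E|/4$ edges are open. Try every assignment of bits
to the components that are not small. One of these $O(1)$ assignments yields
$x_e$ on all the edges that are not open.

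\emph{Step 3: filling in the rest.}
For each assignment, repeatedly take a vertex $v$ with at least one, but fewer
than $\theta\Delta$, open edges. Solve $Px_{E(v)}=h_v$ for their entries and
mark them as no longer open. There is at most one solution; if there is none,
abandon the assignment. By~($*$), this continues until no edge is open, and it
takes time $O(N)$. Output the resulting word if it satisfies the conditions
of~(b).\eop

Next, we append the syndrome to the word in a protected form, as
in~\cite{RS}. The protection is recursive, as in~\cite{Spielman}
and~\cite{GI03}.

\begin{lemma}
\label{lem:outer}
For every integer $\ell\ge1$ and every $\nu\in(0,1]$ there are $\gamma>0$ and
an integer $a_0$ with the following property. For each fixed multiple $a$ of
$a_0$ and every $M\ge1$, there is a linear one-to-one mapping
\[
\out_M:(F^a)^M\to(F^a)^{M^*} , \quad M\le M^*\le(1+\nu)M ,
\]
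computed by $O(M)$ XOR gates, such that:
\begin{list}{}{\settowidth{\labelwidth}{(a)}\setlength{\leftmargin}{2em}}
\item[(a)] Every nonzero codeword has weight greater than $\gamma M$.
\item[(b)] Given lists of size at most $\ell$, there are $O(1)$ messages whose
codewords miss at most $\gamma M$ lists, and they can be found in time $O(M)$.
\end{list}
\end{lemma}

\emph{Proof:}
Let $K=(\ell+2)^2$ and $\zeta=1/K$. We need one counting fact.
\begin{list}{}{\settowidth{\labelwidth}{(**)}\setlength{\leftmargin}{2.4em}}
\item[($**$)] In a code of relative minimum distance at least $1-2\zeta$, at
most $\ell$ codewords miss at most a fraction $2\zeta$ of given lists of size
at most $\ell$.
\end{list}
Indeed, given $\ell+1$ such codewords, at every position either one of them
misses the list or two of them coincide. This would imply
$1\le2\zeta(\ell+1)+\zeta\ell(\ell+1)$, which is false.

Let $\theta=1/\lceil16K/\nu\rceil$, and take $\gamma$, $s$, $\Delta$, and $H$
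from Lemma~\ref{lem:syndrome}. Let $\Delta'$ be a degree for which there are
$\lambda'$-expanders with $(\lambda'/\zeta)^2\le\gamma/2$. Let $a_0$ be a
multiple of $s\Delta\Delta'$ with $2^{a_0/\Delta'}\ge K\Delta'$. We apply the
operation $\sharp$ with these graphs and with the Reed--Solomon code of length
$K\Delta'$ and dimension $\Delta'$ over $\GF(2^{a/\Delta'})$ as the inner code.
Its relative minimum distance exceeds $1-\zeta$, and $z^\sharp$ is again a word
over $F^a$.

For $M<1/(4\theta)$, let $\out_M$ be the identity. Here $\gamma M<1$, and (a)
and (b) are immediate. For larger $M$, split the symbols of the message $x$
into $s$-bit pieces, and pad $Hx$ with zeros to $M'=\lceil4\theta M\rceil$
symbols of $F^a$. Note that $M'\le8\theta M\le M/2$. Define
\[
\out_M(x)=\bigl(x,\ (\out_{M'}(Hx))^\sharp\bigr) .
\]
Let $N$ be the length of the codewords of $\out_{M'}$. Then
$\gamma M<M'\le N\le2M'$, and the second part of $\out_M(x)$ has length
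$KN\le16K\theta M\le\nu M$. Lemma~\ref{lem:spread} allows at most
$\gamma N/2\le\gamma M'$ exceptional vertices. By induction, the mapping
$h\mapsto(\out_{M'}(h))^\sharp$ therefore has relative minimum distance at
least $1-2\zeta$. Part~(a) follows from this if $Hx\ne0$, and from
Lemma~\ref{lem:syndrome}(a) if $Hx=0$.

For~(b), suppose that $\out_M(x)$ misses at most $\gamma M$ lists. Since
$\gamma M<N=\zeta KN$, it misses at most a fraction $\zeta$ of the lists in the
second part. These lists induce lists of size at most $\ell$ for the entries of
the inner codewords. At each vertex, find the inner codewords that miss at most
a fraction $2\zeta$ of their lists. By~($**$) there are at most $\ell$ of them,
and by Lemma~\ref{lem:spread} the correct one is among them at all but at most
$\gamma M'$ vertices. A recursive call now returns a set of candidates that
contains $Hx$.

Re-encode each candidate $h$, and keep it only if $(\out_{M'}(h))^\sharp$
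misses at most a fraction $\zeta$ of the lists. By~($**$), at most $\ell$
candidates remain. For each of them, apply Lemma~\ref{lem:syndrome}(b) to the
lists of the first part, and check the results by re-encoding. The number of
results is at most $\ell$ times the bound in Lemma~\ref{lem:syndrome}(b), so it
does not grow with the depth of the recursion. The circuit size and the running
time both satisfy $T(M)\le T(M')+O(M)$, and are thus $O(M)$.\eop

\emph{Proof of Proposition~\ref{prop:base}:}
Let $c=\lceil16/\eta\rceil$, $\zeta=\eta/4$, $\nu=\eta/8$, and $\ell=2^c$. Let
$R_1$ be the smallest multiple of $1/c$ that is at least $R_0+\eta/4$. Then
$R_1+2\zeta\le R_0+\eta<1$. Take $\gamma$ and $a_0$ from
Lemma~\ref{lem:outer}. Let $\Delta$ be a multiple of $a_0$ for which there are
$\lambda$-expanders with $(\lambda/\zeta)^2\le\gamma/2$, and put $b=c\Delta$
and $a=R_1b$. Note that $a$ is a multiple of $a_0$.

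We choose a linear inner encoder $\phi:F^a\to(F^c)^\Delta$ by the argument of
Zyablov and Pinsker~\cite{ZP}. Say that two words of length $\Delta$ are
\emph{near} if they agree in at least $(R_1+\zeta)\Delta$ positions. Since
$c\zeta\ge4$, a uniformly random word is near a given word with probability at
most $2^{\Delta-c(R_1+\zeta)\Delta}\le2^{-a-3\Delta}$. Hence, for a random
$\phi$, the probability that some nonzero message is mapped near zero is at
most $2^{-3\Delta}$. The probability that some $c$ linearly independent
messages are mapped near a common word is at most
\[
2^{c\Delta}\cdot2^{ac}\cdot2^{-(a+3\Delta)c}=2^{-2c\Delta} .
\]
Fix $\phi$ for which neither event occurs. Its relative minimum distance
exceeds $1-R_1-\zeta$, and at most $\ell$ of its codewords are near any word.

Let $n\ge1/\nu$ and $M=\lfloor n/(1+\nu)\rfloor$, so that
$M\ge(1-2\nu)n\ge n/2$. There is room for $aM\ge(R_1-2\nu)bn\ge R_0bn$ message
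bits, and we set all but $k$ of them to zero. Pad the codewords of $\out_M$
with zeros to length $n$, and define
\[
\enc(u)=(\out_M(u))^\sharp ,
\]
where $K=1$. Property~(B1) is clear. Lemma~\ref{lem:spread} allows at most
$\gamma n/2\le\gamma M$ exceptional vertices. By Lemma~\ref{lem:outer}(a), the
relative minimum distance is at least $1-R_1-2\zeta$, which gives~(B2).

If $\enc(u)$ is within the radius in~(B3) of $z$, then it agrees with $z$ in at
least a fraction $R_1+2\zeta$ of the positions. At each vertex, list the at
most $\ell$ inner codewords that are near the corresponding entries of $z$. By
Lemma~\ref{lem:spread}, the word $\out_M(u)$ misses at most $\gamma M$ of these
lists. So Lemma~\ref{lem:outer}(b), followed by re-encoding, gives~(B3).
Finally, $R_1$ takes at most $c$ values, so all the constants depend only on
$\eta$.\eop

\section{}
\label{app:B}

\emph{Proof of Lemma~\ref{lem:hash}:}
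By padding the input or truncating the output, we may assume that
$\kappa=\kappa'$. Proposition~\ref{prop:base}, with $R_0=\eta=2^{-L-2}$, gives
a mapping $\enc:F^\kappa\to(F^b)^N$ with $N=O(\kappa)$, whose nonzero codewords
vanish in at most $2^{-L-1}N$ positions. Regard $\enc$ as a binary matrix and
let
\[
G=\enc^TD\,\enc ,
\]
where $D$ is block diagonal with independent uniform $b\times b$ blocks
$D_1,\ldots,D_N$. Reversing the wires of the circuit for $\enc$ gives a circuit
of size $O(\kappa)$ for $\enc^T$ (the transposition principle;
see~\cite{BIR}). So $G$ is computed by $O(\kappa)$ gates.

Let $x_1,\ldots,x_r$ be linearly independent, where $r\le L$. It suffices to
show that the bit
\[
\sum_{j=1}^ry_j^TGx_j=\sum_{i=1}^N\sum_{j=1}^r
(\enc y_j)_i^T\,D_i\,(\enc x_j)_i
\]
is uniform whenever $y_1,\ldots,y_r$ are not all zero. Consider the $2^r-1$
nonzero combinations of the $x_j$, together with one nonzero $y_j$. There is a
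position $i$ at which none of their codewords vanishes. There the vectors
$(\enc x_j)_i$ are linearly independent, so their images under $D_i$ are
independent and uniform. The $i$th term of the outer sum is therefore a uniform
bit, and it is independent of the other terms.\eop

\end{document}
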